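\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}

\begin{document}

\title[Brown--Resnick fields in almost quadratic time]{Simulation of Brown--Resnick random fields with an arbitrary variogram in almost quadratic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We simulate a Brown--Resnick random field with any variogram at any $n$ locations, with total variation error $\delta$, from $\sqrt n$ Gaussian vectors and $n^2$ further operations, up to powers of $\log(n/\delta)$. Earlier methods need order $n$ Gaussian vectors in the worst case. Given a Cholesky factor, the total cost has exponent $2$, which is optimal. The main tool is a representation of the exceedances of a Gaussian vector by a low-rank vector and a correction whose covariance matrix need not be positive semidefinite.
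\end{abstract}

\maketitle

\section{Introduction}

Brown--Resnick random fields are among the most widely used models for spatial extremes. They go back to Brown and Resnick \cite{BR} and Kabluchko et al.~\cite{KSH}, and their finite-dimensional laws are the H\"usler--Reiss distributions \cite{HR}. Few of their functionals are known in closed form, so most questions about them have to be answered by simulation.

Dieker and Mikosch \cite{DM} found the first exact simulation method. At $n$ locations it consumes at least $n$ Gaussian vectors on average, and the extremal functions method of Dombry et al.~\cite{DEO} consumes exactly $n$ on average. Liu et al.~\cite{LBDM} reduced the cost to that of $o(n^\theta)$ Gaussian vectors, for every $\theta>0$, when the field is fixed and the locations stay in a fixed compact set. For a general variogram we know of no method, exact or approximate, that improves on order $n$; see \cite{OS} for a survey.

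This paper shows that about $\sqrt n$ Gaussian vectors always suffice. As a consequence, simulating a H\"usler--Reiss vector has the same cost exponent as simulating a Gaussian vector with a dense covariance matrix. No stationarity, regularity or geometry of the locations is assumed.

To state the results, let $W=(W_1,\dots,W_n)$ collect the values of a centered Gaussian field at the $n$ locations, and put
\[
\sigma_i^2=\Var W_i,\qquad \gamma_{ij}=\tfrac12\,\E(W_i-W_j)^2 .
\]
Let $W^{(1)},W^{(2)},\dots$ be iid copies of $W$, and let $(V_a)$ be an independent Poisson process on $\R$ with intensity $e^{-v}dv$. The vector to be simulated is
\begin{equation}\label{eq:eta}
\eta_i=\sup_{a\ge1}\big(V_a+W^{(a)}_i-\sigma_i^2/2\big),\qquad i=1,\dots,n .
\end{equation}
Its marginals are standard Gumbel, and its law depends only on the variogram matrix $\gamma$. We call the vectors $V_a+W^{(a)}-\sigma^2/2$ spectral functions.

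If the locations are weakly dependent, then order $n$ different spectral functions attain the supremum somewhere. A method that spends one Gaussian vector on each spectral function therefore cannot do better than order $n$. With a dense Cholesky factor this means $n^3$ operations per sample, or $n^{9/4+o(1)}$ with the fastest known matrix multiplication \cite{OAI}.

Our algorithm returns a vector whose law is within $\delta$ of that of $\eta$ in total variation. Up to powers of $\log(n/\delta)$, its expected cost is as follows.
\begin{itemize}
\item Given $\gamma$ and a sampler for $W$, it needs $\sqrt n$ calls to the sampler and $n^2$ further operations (Theorem~\ref{thm:alg}).
\item Given $\gamma$ and a Cholesky factor, it needs $n^{2+\theta}$ operations in total, for every $\theta>0$ (Corollary~\ref{cor:fast}). The exponent $2$ is optimal (Proposition~\ref{prop:lower}).
\item Without fast matrix multiplication it needs $n^{7/3}$ operations, and only $n^2$ if the field has a nugget effect of fixed size (Theorem~\ref{thm:classical}).
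\end{itemize}
Unlike the methods of \cite{DM,DEO,LBDM}, ours is not exact. Its output can be coupled to be \emph{equal} to an exact sample with probability $1-\delta$, and one may take $\delta=\exp(-n^{\theta})$ while keeping the exponent arbitrarily close to $2$.

The idea is the following. When many spectral functions matter, most of them matter at few locations. We find these locations with a low-rank substitute, built from one pool of Gaussian vectors that the spectral functions share. The substitute has the wrong covariance matrix, and we would like to repair it by adding Gaussian noise whose covariance is the difference. This difference is not positive semidefinite, so no such noise exists. It does exist on every small set of locations, however, and we draw it only where the substitute is high. Theorem~\ref{thm:main} states that the result has the right law, up to an exponentially small error.

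Several ingredients come from earlier work. The change of measure at a random location is from \cite{DM}, and thinning by the number of exceedances is the device of Karp and Luby \cite{KL}, used for Gaussian fields in \cite{ABL}. Meka \cite{Meka} combined random projections with Gaussian comparison to approximate expected suprema, with a dimension polynomial in the inverse error. Blekherman et al.~\cite{BDMS} used restricted isometries to construct indefinite matrices whose small principal submatrices are positive semidefinite. Trapdoored matrices \cite{BN,VZ} also speed up products with random matrices, but their guarantee is computational and rests on cryptographic assumptions.

\subsection*{Notation}
Throughout, $n\ge2$ and $0<\delta\le1/2$, and $C$ denotes absolute constants. We set
\[
L=\lceil C_0\log(n/\delta)\rceil,\qquad \eps=10^{-4}L^{-2},
\]
where $C_0\ge1$ is a large absolute constant fixed in the proof of Theorem~\ref{thm:alg}. The notation $\Ot$ hides a fixed power of $L$. Arithmetic operations, comparisons, elementary functions, and standard uniform or normal variates have unit cost. We write $y^+$ for the coordinatewise positive part, $R_{SS}$ for a principal submatrix, and $\succeq$ for the positive semidefinite order. A \emph{factor} is a matrix $A$ with $n$ rows and $O(n)$ columns such that $AA^\top=\Cov W$. A vector of \emph{marks} $E=(E_i)$ has iid coordinates with $\Pro(E_i>t)=e^{-2t}$, $t\ge0$.

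\section{Representations}\label{sec:rep}

This section contains a representation of the exceedances of a Gaussian vector, and a representation of $\eta$ in terms of such exceedances. The proofs are deferred to Section~\ref{sec:proofs}.

For an integer $k\ge1$, $y\in[-\infty,\infty)^n$ and $e\in[0,\infty)^n$, put
\[
\Phi_k(y,e)=\begin{cases} y^+&\text{if }\#\{i:y_i+e_i>0\}<k,\\ \dagger&\text{otherwise,}\end{cases}
\]
where $\dagger$ is an extra symbol. Thus $\Phi_k$ reports the positions and values of all positive coordinates, unless a budget $k$ is used up. The following theorem is the basis of the paper.

\begin{theorem}\label{thm:main}
Let $\Sigma_0,\Sigma_1$ be $n\times n$ covariance matrices and $R=\Sigma_1-\Sigma_0$. Let $K\ge4k$ be an integer and $0<\rho\le1$, and assume that
\[
R_{SS}\succeq0\ \text{ whenever }|S|\le K+1,\qquad \max_iR_{ii}\le\rho^2 .
\]
For $m\in\R^n$, let $X\sim N(m,\Sigma_0)$ and $Y\sim N(m,\Sigma_1)$ be independent of the marks $E$, and put
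\[
S=\{i:X_i+E_i>-1/5\}.
\]
If $|S|>K$, set $\widehat\Phi=\dagger$. Otherwise draw $H\sim N(0,R_{SS})$ conditionally on $(X,E)$, let $\widehat Y$ equal $X+H$ on $S$ and $-\infty$ off $S$, and set $\widehat\Phi=\Phi_k(\widehat Y,E)$. Then
\[
\dtv\big(\widehat\Phi,\Phi_k(Y,E)\big)\le Cn^3\big(e^{-1/(400\rho^2)}+e^{-K/8}\big).
\]
\end{theorem}

\begin{remark}
If $R\succeq0$, the theorem follows from the coupling $Y=X+H$. We use it when $\Sigma_0$ has low rank and almost the same diagonal as $\Sigma_1$. If $\Sigma_1$ is a multiple of the identity, for example, the matrix $R$ then has large negative eigenvalues, and no such coupling exists.
\end{remark}

\begin{remark}
Gaussian comparison bounds such as \cite{CCK} control distribution functions of maxima by a power of $\max|R_{il}|$. After the local correction the error is exponentially small in $1/\max|R_{il}|$, and it is measured in total variation. Both covariance matrices may be singular. The marks serve to exclude vectors with many coordinates just below the threshold and few above it.
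\end{remark}

We next express $\eta$ through exceedances with a random budget. A \emph{proposal} consists of the following independent variables: a uniform index $J\in\{1,\dots,n\}$, a variable $V$ with density $e^{-|v|}/2$, a copy of $W$, marks $E$, and a budget $k=\min(\lfloor1/U\rfloor,n)$ with $U$ uniform on $(0,1)$. Note that $\Pro(k\ge r)=1/r$ for $r=1,\dots,n$. Put
\begin{equation}\label{eq:Y}
Y_i=V+W_i-W_J-\gamma_{iJ},\qquad i=1,\dots,n .
\end{equation}
The proposal is \emph{accepted} if $\#\{i\ne J:Y_i+E_i>0\}<k$. Its \emph{contribution} is $Y^+$ if it is accepted and $0$ otherwise.

\begin{proposition}\label{prop:rep}
Take a Poisson number of iid proposals, with mean $2Ln$. The coordinatewise maximum of $0$ and their contributions has the law of $(\eta+\log L)^+$.
\end{proposition}

The low-rank substitutes come from random projections. We call an $n\times d$ matrix $B$ a \emph{sketch of order $r$} if
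\begin{equation}\label{eq:sketch}
(1-3\eps)\Var(\xi^\top W)\le|B^\top\xi|^2\le(1-\eps)\Var(\xi^\top W)
\end{equation}
for all $\xi\in\R^n$ with at most $r$ nonzero entries. The next lemma is a consequence of standard results.

\begin{lemma}\label{lem:sketch}
Each of the following is a sketch of order $r$ with probability at least $1-e^{-L}$:
\begin{enumerate}[(a)]
\item the matrix $\sqrt{(1-2\eps)/d}\;[W^{(1)},\dots,W^{(d)}]$, where $d=\lceil CrL^5\rceil$;
\item a random matrix with $O(rL^9)$ columns, which is computed from a factor in $O(n^2\log n)$ operations.
\end{enumerate}
\end{lemma}

\section{A simulation algorithm}\label{sec:alg}

The algorithm evaluates the maximum in Proposition~\ref{prop:rep}. Proposals with a large budget are rare and are computed in full. All others are handled through Theorem~\ref{thm:main}. A parameter $k_0\in(0,n]$ separates the two cases.

\begin{enumerate}[\quad 1.]
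\item For each $\kappa\in\{1,2,4,\dots\}$ with $\kappa<2k_0$, put $K_\kappa=4\kappa+8L$ and use Lemma~\ref{lem:sketch} to draw a matrix $B^\kappa$ for the order $K_\kappa+2$.
\item Draw the Poisson number of proposals, and draw $(J,V,E,k)$ for each.
\item For each proposal with $k>k_0$, draw a copy of $W$ and compute the contribution.
\item For each proposal with $k\le k_0$, let $\kappa$ be the smallest power of two with $\kappa\ge k$, and let $b_1,\dots,b_n$ be the rows of $B^\kappa$. Draw a fresh standard normal vector $z$ and compute
\[
X_i=V-\gamma_{iJ}+\langle b_i-b_J,z\rangle,\qquad i\in I:=\{i\ne J:\gamma_{iJ}\le4L\}.
\]
Put $S=\{i\in I:X_i+E_i>-1/5\}$. If $|S|>K_\kappa$, reject the proposal. Otherwise compute
\begin{equation}\label{eq:R}
R_{il}=\gamma_{iJ}+\gamma_{lJ}-\gamma_{il}-\langle b_i-b_J,b_l-b_J\rangle
\end{equation}
for $i,l\in S$, and draw $H\sim N(0,R_{SS})$ by Cholesky factorization, rejecting if $R_{SS}\not\succeq0$. Let $\widehat Y$ equal $V$ at $J$, $X+H$ on $S$, and $-\infty$ elsewhere. Compute the contribution with $\widehat Y$ in place of $Y$.
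\item Return $\widehat\eta$, the coordinatewise maximum of $0$ and all contributions, minus $\log L$.
\end{enumerate}

\begin{theorem}\label{thm:alg}
For every variogram matrix and every $k_0$ we have $\dtv(\widehat\eta,\eta)\le\delta$. With $k_0=\sqrt n$ and the sketches of Lemma~\ref{lem:sketch}(a), the algorithm uses on average $O(\sqrt n\,L^7)$ copies of $W$ and $O(n^2L^9)$ further operations.
\end{theorem}

The count behind the second statement is short if we ignore powers of $L$. There are $n/\kappa$ proposals with a budget of order $\kappa$, and each costs $n\kappa+\kappa^3$ in Step~4. This gives $n^2+nk_0^2$ operations. Step~1 uses $k_0$ Gaussian vectors and Step~3 uses $n/k_0$.

Given the sketches, the proposals are independent and can be processed in parallel. The sketches can also be kept for further replications, each of which adds at most $\delta$ to the error of the joint law.

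\section{Running time}\label{sec:time}

In this section we include the cost of the Gaussian vectors. We assume that $\gamma$ and a factor $A$ are given. As in Gaussian simulation, the factor is computed once and its cost is not counted.

\subsection*{Fast matrix multiplication}
Building on \cite{OAI}, Uzna\'nski \cite[Theorem~1.1]{Uz} showed that for every $\theta>0$ an $n\times n$ matrix can be multiplied by an $n\times\lceil\sqrt n\rceil$ matrix in $O(n^{2+\theta})$ operations. This is the shape that Theorem~\ref{thm:alg} requires.

\begin{corollary}\label{cor:fast}
For every $\theta>0$ and every variogram matrix, $\eta$ can be simulated with total variation error $\delta$ in expected time $O(n^{2+\theta}L^9)$. In particular, error $\exp(-n^\theta)$ is achieved in expected time $O(n^{2+10\theta})$. The implied constants depend only on $\theta$.
\end{corollary}

\begin{proof}
The number of copies of $W$ is known as soon as the budgets have been drawn. Generate them together as $AG$, where $G$ has iid standard normal entries. On average $G$ splits into $O(L^7)$ blocks of $\lceil\sqrt n\rceil$ columns.
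\end{proof}

The earlier bounds in \cite{ADW} already give the exponent $2.05$.

\subsection*{Classical arithmetic}
The next two results use no fast linear algebra other than the Walsh--Hadamard transform.

\begin{theorem}\label{thm:classical}
The vector $\eta$ can be simulated with total variation error $\delta$ in expected time
\begin{enumerate}[(i)]
\item $\Ot(n^{7/3})$, for every variogram matrix;
\item $\Ot(n^2/\sqrt\lambda)$, if a number $\lambda\in(0,1]$ is known such that $\Var(\xi^\top W)\ge\lambda|\xi|^2$ whenever $\sum_i\xi_i=0$.
\end{enumerate}
\end{theorem}

The condition in (ii) holds when $W$ contains independent noise of variance $\lambda$ at each location, that is, a nugget effect. Adding a small nugget gives a result for all variograms in a weaker metric.

\begin{corollary}\label{cor:uniform}
For every variogram matrix and $\tau\in(0,1]$, one can generate in expected time $\Ot(n^2/\tau)$ a vector $\widehat\eta$ that admits a coupling with $\eta$ such that $\Pro(\max_i|\widehat\eta_i-\eta_i|>\tau)\le2\delta$.
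\end{corollary}

\subsection*{A lower bound}
Having both $\gamma$ and $A$ available does not allow subquadratic time.

\begin{proposition}\label{prop:lower}
There is $c>0$ with the following property for all large even $n$. If a randomized algorithm simulates $\eta$ with total variation error at most $1/2$ for every input $(\gamma,A)$, then on some input it reads at least $cn^2$ entries on average.
\end{proposition}

\subsection*{Limitations}
Our bounds are asymptotic. The constants and the powers of $L$ are large, and we make no claim about speed at moderate $n$. Nothing is gained over \cite{DEO} when $W$ itself can be simulated in nearly linear time. We do not know whether error zero can be reached at the cost in Corollary~\ref{cor:fast}.

\section{Proofs}\label{sec:proofs}

We begin with three lemmas that lead to Theorem~\ref{thm:main}, and we keep its assumptions until that theorem is proved. Put $h=1/10$ and
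\[
\cC(x)=\{i:x_i>-2h\},\qquad \cU=\big\{x\in\R^n:\ |\cC(x)|>K,\ \#\{i:x_i>h\}<k\big\}.
\]

\begin{lemma}\label{lem:marks}
For every $y\in\R^n$ we have $\Pro(y+E\in\cU)\le e^{-K/8}$.
\end{lemma}

\begin{proof}
Condition on the set $\cC(y+E)$, and suppose that it has more than $K$ elements. The marks remain independent. By lack of memory, each $i$ in this set satisfies $y_i+E_i>h$ with conditional probability at least $e^{-6h}>1/2$. The number of such $i$ thus dominates a binomial variable with parameters $K$ and $1/2$. Since $k\le K/4$, Hoeffding's inequality gives the bound.
\end{proof}

Fix a Borel set $D\subset[0,\infty)^n$. It is enough to compare the probabilities of such sets, because a set containing $\dagger$ can be replaced by its complement. We condition on $E$ until the last step of the proof, and put
\[
\varphi(x)=1\{\Phi_k(x-E,E)\in D\}.
\]
Since $E\ge0$, the function $\varphi$ depends on $x$ only through $x^+$. It vanishes if $x$ has at least $k$ positive coordinates.

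For $|S|\le K$, let $\varphi_S(x)$ be the value of $\varphi$ after the coordinates of $x$ outside $S$ are set to zero. For $s\in[0,1]$ and any index $i$ define
\[
v_S(s,x)=\E\,\varphi_S(x+\sqrt{1-s}\,H),\qquad v_{S,i}(s,x)=\E\big[H_i\,\varphi_S(x+\sqrt{1-s}\,H)\big].
\]
Here $H$ is a centered Gaussian vector indexed by $S\cup\{i\}$ with covariances $R_{ll'}$. It exists because $|S\cup\{i\}|\le K+1$, and the law of $H_S$ does not depend on $i$. For $|S|>K$ we set $\varphi_S=v_S=v_{S,i}=0$.

Finally, let $X_s$ be Gaussian with mean $m+E$ and covariance matrix $(1-s)\Sigma_0+s\Sigma_1$. The two probabilities to be compared are
\begin{equation}\label{eq:two}
\Pro(\widehat\Phi\in D)=\E\,v_{\cC(X_0)}(0,X_0),\qquad \Pro(\Phi_k(Y,E)\in D)=\E\,\varphi(X_1).
\end{equation}

The next lemma says that it hardly matters which low coordinates are corrected. Put
\[
q(x)=\sqrt{2n}\,e^{-1/(400\rho^2)}+1_{\cU}(x).
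\]

\begin{lemma}\label{lem:add}
Suppose that $i\notin S$, $\{l:x_l\ge-h\}\subset S$ and $S\cup\{i\}\subset\cC(x)$. Then, at the point $(s,x)$ and for every $s\in[0,1]$,
\[
|v_{S\cup\{i\}}-v_S|\le q(x),\qquad |v_{S\cup\{i\},i}-v_{S,i}|\le q(x).
\]
\end{lemma}

\begin{proof}
If $|S|>K$, all terms vanish. Otherwise the two differences equal $\E\Delta$ and $\E[H_i\Delta]$, where
\[
\Delta=(\varphi_{S\cup\{i\}}-\varphi_S)(x+\sqrt{1-s}\,H)\in[-1,1].
\]
We claim that $\Delta=0$ if $x\notin\cU$ and $\max_l|H_l|\le h$.

Suppose first that $|S|<K$. Since $x_i<-h$, coordinate $i$ of $x+\sqrt{1-s}\,H$ is negative, and the two functions agree. Suppose next that $|S|=K$. Then $\varphi_{S\cup\{i\}}=0$ by definition. Moreover $|\cC(x)|>K$ and $x\notin\cU$, so at least $k$ coordinates of $x$ exceed $h$. They belong to $S$ and remain positive after the perturbation, so $\varphi_S$ vanishes too. This proves the claim.

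The Gaussian tail bound now gives $\Pro(\Delta\ne0)\le2ne^{-h^2/(2\rho^2)}+1_{\cU}(x)\le q(x)^2$. Both assertions follow from the Cauchy--Schwarz inequality and $\E H_i^2\le1$.
\end{proof}

The third lemma is a form of the usual Gaussian interpolation formula in which $\varphi$ is never differentiated.

\begin{lemma}\label{lem:interp}
Let $w:\R^n\to\R$ be bounded and smooth with bounded derivatives. For every $S$,
\begin{multline*}
\E[w(X_1)v_S(1,X_1)]-\E[w(X_0)v_S(0,X_0)]\\
=\int_0^1\E\Big[\frac12\sum_{i,l}R_{il}\,\partial_i\partial_lw(X_s)\,v_S(s,X_s)+\frac1{\sqrt{1-s}}\sum_i\partial_iw(X_s)\,v_{S,i}(s,X_s)\Big]\,ds .
\end{multline*}
\end{lemma}

\begin{proof}
We may assume $|S|\le K$. First replace $\varphi_S$ by a bounded smooth function $\psi$ of the coordinates in $S$, with bounded derivatives. Write $\mathcal L=\frac12\sum_{i,l}R_{il}\partial_i\partial_l$. For bounded smooth $g$ with bounded derivatives, Gaussian integration by parts gives $\frac{d}{ds}\E g(X_s)=\E\,\mathcal Lg(X_s)$ on $(0,1)$. This holds whether or not $R\succeq0$, as one sees by writing $X_s=m+E+\sqrt{1-s}\,G_0+\sqrt s\,G_1$ with independent $G_j\sim N(0,\Sigma_j)$. Integration by parts in $H$ gives
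\[
\partial_sv_S=-\mathcal Lv_S,\qquad v_{S,i}=\sqrt{1-s}\,\sum_lR_{il}\,\partial_lv_S .
\]
Therefore
\[
(\partial_s+\mathcal L)(wv_S)=(\mathcal Lw)\,v_S+\sum_{i,l}R_{il}\,\partial_iw\,\partial_lv_S=(\mathcal Lw)\,v_S+\frac1{\sqrt{1-s}}\sum_i\partial_iw\,v_{S,i},
\]
which proves the identity for $\psi$. Both sides are linear in $\psi$ and continuous under bounded pointwise convergence. By the monotone class theorem the identity holds for all bounded Borel functions of the coordinates in $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a smooth function $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,-2h]$ and $\chi=1$ on $[-h,\infty)$. Define
\[
w_S(x)=\prod_{i\in S}\chi(x_i)\prod_{i\notin S}(1-\chi(x_i)),\qquad F(s)=\sum_S\E[w_S(X_s)\,v_S(s,X_s)].
\]
For each $x$ the weights $w_S(x)$ sum to one, and
\begin{equation}\label{eq:support}
w_S(x)>0\quad\text{implies}\quad\{l:x_l\ge-h\}\subset S\subset\cC(x).
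\end{equation}

We first compare $F(0)$ and $F(1)$ with the probabilities in \eqref{eq:two}. Let $S$ satisfy the inclusions in \eqref{eq:support}. Adding the elements of $\cC(x)\setminus S$ one at a time and using Lemma~\ref{lem:add}, we find $|v_S(0,x)-v_{\cC(x)}(0,x)|\le nq(x)$. At the other end, $v_S(1,x)=\varphi_S(x)$. This equals $\varphi(x)$ unless $|S|>K$ and $\varphi(x)\ne0$, and in that case $x\in\cU$. Hence
\begin{equation}\label{eq:ends}
|F(0)-\Pro(\widehat\Phi\in D)|\le n\,\E q(X_0),\qquad |F(1)-\Pro(\Phi_k(Y,E)\in D)|\le\E q(X_1).
\end{equation}

We next apply Lemma~\ref{lem:interp} with $w=w_S$ and sum over $S$. Let $w^{i}_S$ and $w_S^{il}$ be the products defining $w_S$ with the factor $i$, respectively the factors $i$ and $l$, left out. They are probability weights on the sets $S$ that avoid these indices. For $l\ne i$ we have
\begin{align*}
\sum_S\partial_iw_S\,v_{S,i}&=\chi'(x_i)\sum_{S\not\ni i}w^i_S\,(v_{S\cup\{i\},i}-v_{S,i}),\\
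\sum_S\partial_i^2w_S\,v_S&=\chi''(x_i)\sum_{S\not\ni i}w^i_S\,(v_{S\cup\{i\}}-v_S),\\
\sum_S\partial_i\partial_lw_S\,v_S&=\chi'(x_i)\chi'(x_l)\sum_{S\not\ni i,l}w^{il}_S\,\big[(v_{S\cup\{l,i\}}-v_{S\cup\{l\}})-(v_{S\cup\{i\}}-v_S)\big].
\end{align*}
The derivatives of $\chi$ vanish outside $(-2h,-h)$. Consequently every difference in parentheses that has a nonzero coefficient satisfies the hypotheses of Lemma~\ref{lem:add}, and each of the three sums is at most $Cq(x)$ in absolute value. Also $|R_{il}|\le\rho^2\le1$, since the $2\times2$ principal submatrices of $R$ are positive semidefinite. It follows that
\begin{equation}\label{eq:middle}
|F(1)-F(0)|\le Cn^2\int_0^1\frac{\E q(X_s)}{\sqrt{1-s}}\,ds .
\end{equation}

We finally average over $E$. The vector $X_s-E$ is independent of $E$, so Lemma~\ref{lem:marks} bounds the unconditional mean of $q(X_s)$ by $\sqrt{2n}\,e^{-1/(400\rho^2)}+e^{-K/8}$. The theorem follows from \eqref{eq:ends} and \eqref{eq:middle}.
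\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rep}]
Let $\nu$ be the intensity measure of the spectral functions in \eqref{eq:eta}, and put $Z^j=(W_i-W_j-\gamma_{ij})_{i\le n}$. For every $j$ and every Borel function $f\ge0$,
\begin{equation}\label{eq:tilt}
\int f\,d\nu=\int_\R e^{-v}\,\E f(v+Z^j)\,dv .
\end{equation}
This is the change of measure used in \cite{DM}. To verify it, take $V_a+W_j^{(a)}-\sigma_j^2/2$ as the new variable $v$. This produces the density $\exp(W_j-\sigma_j^2/2)$, which shifts the mean of $W_i-W_j$ by $\Cov(W_i,W_j)-\sigma_j^2$. Adding $(\sigma_j^2-\sigma_i^2)/2$ to this shift gives $-\gamma_{ij}$.

Put $N_j(y)=\#\{i\ne j:y_i+E_i>0\}$. If $y^+\ne0$, then some $y_j+E_j$ is positive, and so
\[
\sum_{j=1}^n\frac{1\{y_j+E_j>0\}}{1+N_j(y)}=1 .
\]
Let $f$ vanish on $\{y:y^+=0\}$. Insert this identity into $\int f\,d\nu$, average over $E$, and apply \eqref{eq:tilt} to the $j$th term. Since $N_j$ does not involve $E_j$ and $e^{-v}\Pro(v+E_j>0)=e^{-|v|}$, we obtain
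\[
\int f\,d\nu=\sum_{j=1}^n\int_\R e^{-|v|}\,\E\Big[\frac{f(v+Z^j)}{1+N_j(v+Z^j)}\Big]dv=2n\,\E\big[f(Y);\ k>N_J(Y)\big].
\]
Thus the accepted vectors $Y$ form a Poisson process whose intensity on $\{y^+\ne0\}$ is $L\nu$. The spectral functions shifted by $\log L$ also have intensity $L\nu$, and points with $y^+=0$ do not affect the positive part of the maximum.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sketch}]
Let $A$ be a factor. In both cases $B$ has the law of $\sqrt{1-2\eps}\,A\Pi^\top$ for a random matrix $\Pi$. Condition \eqref{eq:sketch} holds if $\big||\Pi u|^2-1\big|\le\eps$ for all unit vectors $u$ in the span of at most $r$ rows of $A$. We use the net argument of \cite{BDDW}. The unit sphere of each such span has a $1/4$-net with at most $9^r$ points, and the norm of a quadratic form on the span is at most twice its largest absolute value on the net. It therefore suffices to have $\big||\Pi u|^2-1\big|\le\eps/2$ on a fixed set of $p\le(9n)^r$ unit vectors.

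In case (a), $\Pi$ has iid $N(0,1/d)$ entries. The chi-square tail bound shows that the failure probability is at most $2p\exp(-d\eps^2/32)$. This is at most $e^{-L}$ for $d=\lceil CrL^5\rceil$.

In case (b), pad $A$ with zero columns so that their number $N=O(n)$ is a power of two. A matrix has the restricted isometry property of order $s$ and level $\beta$ if it preserves, up to a factor $1\pm\beta$, the squared norm of every vector with at most $s$ nonzero entries. We use two known facts.
\begin{itemize}
\item Let $Q$ consist of $d\le N$ independent uniform rows of the $N\times N$ Hadamard matrix, scaled by $d^{-1/2}$. If $d\ge C\beta^{-2}s\max\{\log^4(9N),\log(1/\pi_0)\}$, then $Q$ has this property with probability at least $1-\pi_0$ \cite[Theorem~12.32]{FR}.
\item If $Q$ has this property with $s\ge40\log(4p/\pi_0)$, then $Q$ with iid random column signs preserves the squared norms of $p$ given vectors up to $1\pm4\beta$, with probability at least $1-\pi_0$ \cite[Theorem~3.1]{KW}.
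\end{itemize}
Take $\beta=\eps/8$, $\pi_0=e^{-L}/2$, $s=O(rL)$ and $d=O(rL^9)$, and let $\Pi$ be $Q$ with random column signs. If the required $d$ exceeds $N$, take the identity matrix instead. Each row of $B$ costs one Walsh--Hadamard transform.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
With probability at least $1-(2+\log_2n)e^{-L}$, every $B^\kappa$ is a sketch of the required order. Fix such matrices. The computed contributions are then iid, and we compare the law of one of them with the law in Proposition~\ref{prop:rep}. There is no error if $k>k_0$.

Given $J$, Markov's inequality applied to \eqref{eq:Y} yields
\[
\Pro(Y_i+E_i>0)\le\E e^{V/2}\;e^{-\gamma_{iJ}/4}\;\E e^{E_i/2}=\tfrac{16}{9}\,e^{-\gamma_{iJ}/4}.
\]
Ignoring the locations with $\gamma_{iJ}>4L$ therefore changes the true contribution with probability at most $2ne^{-L}$. After this change, the contribution is a function of $J$, $V$ and $\Phi_k(Y_I,E_I)$.

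Now condition on $J$, $V$ and $k\le k_0$. The vectors $Y_I$ and $X$ are Gaussian with the same mean, and the difference of their covariance matrices is the matrix $R$ given by \eqref{eq:R} on $I\times I$. Let $u$ be supported on at most $K_\kappa+1$ points of $I$. Let $\xi$ agree with $u$ off $J$, and put $\xi_J=-\sum_iu_i$. Then $u^\top Ru=\Var(\xi^\top W)-|(B^\kappa)^\top\xi|^2$, and \eqref{eq:sketch} gives
\begin{equation}\label{eq:Rbounds}
\eps\Var(\xi^\top W)\le u^\top Ru\le3\eps\Var(\xi^\top W).
\end{equation}
In particular $R_{ii}\le6\eps\gamma_{iJ}\le24\eps L$. Theorem~\ref{thm:main} applies on $I$ with $K=K_\kappa$ and $\rho^2=24\eps L$, and Step~4 is the construction in that theorem. Since $1/(400\rho^2)\ge L$ and $K_\kappa/8\ge L$, the error is at most $Cn^3e^{-L}$.

We couple the computed and the true contributions one proposal at a time. There are $2Ln$ proposals on average. Also $(\eta+\log L)^+-\log L=\eta$ outside an event of probability at most $ne^{-L}$, because the marginals are standard Gumbel. Altogether,
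\[
\dtv(\widehat\eta,\eta)\le CLn^4e^{-L},
\]
which is at most $\delta$ if $C_0$ is large enough.

For the cost, let $d_\kappa$ be the number of columns of $B^\kappa$. On average at most $2Ln/k_0$ proposals go to Step~3, and at most $4Ln/\kappa$ use the matrix $B^\kappa$. Each of the latter takes $O(nd_\kappa+K_\kappa^2d_\kappa+K_\kappa^3)$ operations. The expected cost of Step~4 is thus of order at most
\begin{equation}\label{eq:cost}
\sum_\kappa\frac{Ln}{\kappa}\big(nd_\kappa+K_\kappa^2d_\kappa+K_\kappa^3\big).
\end{equation}
Take $k_0=\sqrt n$ and $d_\kappa=O((\kappa+L)L^5)$. Then \eqref{eq:cost} is $O(n^2L^9)$, and this bound also covers the other arithmetic. The expected number of copies of $W$ is at most $\sum_\kappa d_\kappa+2L\sqrt n=O(\sqrt n\,L^7)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
Use the sketches of Lemma~\ref{lem:sketch}(b), so that Step~1 costs $\Ot(n^2)$ and $d_\kappa=\Ot(\kappa)$. Step~3 costs $\Ot(n^3/k_0)$, and \eqref{eq:cost} is $\Ot(n^2+nk_0^2)$. The choice $k_0=n^{2/3}$ proves (i).

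For (ii) we replace the Cholesky factorization in Step~4 by a Gibbs sampler, whose analysis follows that of randomized coordinate descent \cite{LL}. Write $K=K_\kappa$ and $M=R_{SS}$, and suppose that $B^\kappa$ is a sketch. In \eqref{eq:Rbounds} we have $\sum_i\xi_i=0$ and $|\xi|\ge|u|$. Hence $M\succeq\eps\lambda\,\mathrm{Id}$, and we already know that $M_{ii}\le1$.

Start from $x=0\in\R^S$. At each step choose $i\in S$ uniformly, draw $G\sim N(0,1)$, and update
\[
x_i\leftarrow x_i-(Mx)_i/M_{ii}+G/\sqrt{M_{ii}} .
\]
After $T=\lceil K(L+\log K)/(\eps\lambda)\rceil$ steps, return $H=Mx$. If some $M_{ii}\le0$, which cannot happen for a sketch, reject the proposal.

Put $\zeta=M^{1/2}x$, and let $u_i$ be the $i$th column of $M^{1/2}$ divided by its length $\sqrt{M_{ii}}$. The update reads $\zeta\leftarrow(\mathrm{Id}-u_iu_i^\top)\zeta+Gu_i$, and it preserves the standard normal law. Given the chosen indices, the final $\zeta$ therefore has law $N(0,\mathrm{Id}-PP^\top)$, where $P$ is the product of the $T$ projections. For uniform $i$ we have $\E\,u_iu_i^\top\succeq M/K\succeq(\eps\lambda/K)\,\mathrm{Id}$. It follows that
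\[
\E\operatorname{tr}PP^\top\le K(1-\eps\lambda/K)^T\le e^{-L}.
\]
A comparison of densities gives $\dtv(N(0,1-t),N(0,1))\le1-\sqrt{1-t}\le t$ for $t\in[0,1]$. Diagonalizing $PP^\top$, we see that $\zeta$ is within $e^{-L}$ of a standard normal vector in total variation. So $H=M^{1/2}\zeta$ is within $e^{-L}$ of $N(0,M)$, and the error bound $CLn^4e^{-L}$ is unchanged.

The matrix $M$ is never formed. If we maintain the vector $\sum_{l\in S}x_l(b_l-b_J)$, then by \eqref{eq:R} both $(Mx)_i$ and $M_{ii}$ cost $O(K+d_\kappa)$ operations. A proposal in Step~4 now costs $\Ot(n\kappa+\kappa^2/\lambda)$, and the total is $\Ot(n^2+nk_0/\lambda+n^3/k_0)$. Take $k_0=n\sqrt\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uniform}]
Put $\lambda=\tau^2/(4L)$. Add iid $N(-\lambda/2,\lambda)$ variables to all coordinates of all spectral functions in \eqref{eq:eta}. The new maximum $\eta'$ is a Brown--Resnick vector with factor $[A,\sqrt\lambda\,\mathrm{Id}]$, and Theorem~\ref{thm:classical}(ii) simulates it in time $\Ot(n^2/\tau)$.

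Fix $i$. The difference $\eta'_i-\eta_i$ is at least the variable added to the maximizer for $\eta_i$, which has law $N(-\lambda/2,\lambda)$. It is at most the variable added to the maximizer for $\eta_i'$. By the tilting used for \eqref{eq:tilt}, that variable has law $N(\lambda/2,\lambda)$. Hence $|\eta_i'-\eta_i|\le\lambda/2+\sqrt{2\lambda L}\le\tau$ with probability at least $1-2e^{-L}$. A union bound over $i$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $n=2p$, and let $e_1,\dots,e_n$ be the standard basis of $\R^n$. For a permutation $\pi$ of $\{1,\dots,p\}$, let $A$ have rows $e_1,\dots,e_p,e_{\pi(1)},\dots,e_{\pi(p)}$. Each entry of $A$ or $\gamma$ either does not depend on $\pi$ or answers a single question of the form ``is $\pi(i)=l$?''. Almost surely $\eta_1,\dots,\eta_p$ are distinct and $\eta_{p+i}=\eta_{\pi(i)}$. The output of the algorithm therefore identifies $\pi$ with probability at least $1/2$.

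Suppose that the algorithm reads at most $t$ entries on average on each input, and stop it after $Q=\max(\lceil4t\rceil,p)$ reads. It still succeeds with probability at least $1/4$. So for some fixed value of its internal randomness it identifies at least $p!/4$ permutations. We may assume that no question is repeated, so that at most $p$ answers are positive. The number of possible answer sequences is then at most $\sum_{r\le p}\binom Qr\le(eQ/p)^p$. Since $p!\ge(p/e)^p$, we get $Q\ge p^2/(4e^2)$, and the claim follows for large $p$.
\end{proof}

\appendix
\section{Computer code}

The following pseudo-code summarizes the algorithm of Section~\ref{sec:alg}.

{\small
\begin{verbatim}
for kappa = 1, 2, 4, ... below 2*k0:
    B[kappa] = sketch(order = 4*kappa + 8*L + 2)
top = zeros(n)
repeat Poisson(2*L*n) times:
    J = uniform(1..n);  V = laplace();  k = min(floor(1/rand()), n)
    E = n exponentials with rate 2
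    if k > k0:
        W = gaussian_vector();  Y = V + W - W[J] - gamma[:,J]
    else:
        kappa = smallest power of two >= k
        D = B[kappa] with row J subtracted from every row
        X = V - gamma[:,J] + D * randn(columns(D))
        S = { i != J : gamma[i,J] <= 4*L and X[i] + E[i] > -1/5 }
        if size(S) > 4*kappa + 8*L: next proposal
        for i, l in S:
            R[i,l] = gamma[i,J] + gamma[l,J] - gamma[i,l] - dot(D[i],D[l])
        if R is not positive semidefinite: next proposal
        Y = -Inf(n);  Y[J] = V;  Y[S] = X[S] + chol(R) * randn(size(S))
    if count{ i != J : Y[i] + E[i] > 0 } < k:  top = max(top, Y)
return top - log(L)
\end{verbatim}
}

\end{document}
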